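\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bE}{\overline{E}}
\newcommand{\bV}{\overline{V}}
\newcommand{\brho}{\overline{\varrho}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\bsl}{\backslash}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\free}{\mathrm{free}}
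\newcommand{\Hp}{H^1_{\mathrm{par}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Growth of torsion for cusped manifolds]{Growth of torsion for cusped arithmetic hyperbolic manifolds: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Rochon stated an exponential lower bound for the torsion in the cohomology of finite covers of a cusped arithmetic hyperbolic orbifold of odd dimension. We show by an example in dimension $3$ that the bound is false under their hypotheses. It becomes true after adding one term, the height of the Eisenstein cohomology in the middle degree. We give a short proof of the corrected statement, in which analytic torsion is used only on closed manifolds.
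\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short treatment of the theorem of M\"uller and Rochon \cite[Theorem~1.1]{MR} on torsion in the cohomology of cusped arithmetic hyperbolic manifolds. That theorem cannot be proved as stated, since it is false (Theorem~\ref{counter}). We prove instead, under the same hypotheses and with the same constant, a version with one additional term.

We first recall the cocompact case, due to Bergeron and Venkatesh \cite{BV}. Let $d=2n+1\ge3$, let $G$ be $\SO_0(d,1)$ or $\Spin(d,1)$, let $\Gamma\subset G$ be an arithmetic lattice and put $X=\Gamma\bsl\bH^d$. Let $\varrho$ be a representation of $G$ on a finite dimensional complex vector space $V$, no irreducible summand of which is isomorphic to its twist by the Cartan involution. Let $V_\Z$ be a $\Gamma$-invariant lattice in the real vector space $V$. This is a \emph{strongly $L^2$-acyclic arithmetic $\Gamma$-module} in the terminology of \cite{MR}. For torsion-free subgroups $\Gamma_i\subset\Gamma$ of finite index, we obtain local systems $E_\Z\subset E$ on $X_i=\Gamma_i\bsl\bH^d$. If $X$ is compact and the injectivity radius of $X_i$ tends to infinity, then
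\[
\lim_{i\to\infty}\sum_q(-1)^{q+n+1}\frac{\log|H^q(X_i;E_\Z)|}{[\Gamma:\Gamma_i]}=2(-1)^nt^{(2)}_{\bH^d}(\varrho)\vol(X).
\]
Here $\vol(X)=\vol(X_i)/[\Gamma:\Gamma_i]$ is the orbifold volume, and $t^{(2)}_{\bH^d}(\varrho)$ is the logarithm of the $L^2$-torsion per unit volume, with traces taken over $\C$. The right hand side is positive \cite[Proposition~5.2]{BV}.

From now on $X$ is not compact. Let $\mathfrak P_{\Gamma_i}$ be a set of parabolic subgroups representing the cusps of $X_i$, and let $\kappa_i$ be its cardinality. If $N_P$ is the unipotent radical of $P$, put $\Gamma_P=\Gamma\cap N_P$ and $\Gamma_{P,i}=\Gamma_i\cap N_P$. The hypotheses of \cite{MR} are the following.
\begin{itemize}
\item[(H1)] $\Gamma_i$ is torsion-free, and $\Gamma_i\cap P=\Gamma_{P,i}$ for all $P\in\mathfrak P_{\Gamma_i}$.
\item[(H2)] The sequence is cusp-uniform: rescaled to volume $1$, the cusp tori of all the $X_i$ lie in a compact set of flat tori.
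\item[(H3)] The length $\ell(\Gamma_i)$ of a shortest closed geodesic of $X_i$ tends to infinity.
\item[(H4)] The number $s_i:=\kappa_i+\sum_{P\in\mathfrak P_{\Gamma_i}}\log[\Gamma_P:\Gamma_{P,i}]$ is $o([\Gamma:\Gamma_i])$.
\end{itemize}
A bar over a representation or a local system will denote its sum with its dual, as in $\brho=\varrho\oplus\varrho^*$ and $\bE_\Z=E_\Z\oplus E_\Z^*$. The assertion of \cite[Theorem~1.1]{MR} is that (H1)--(H4) imply
\begin{equation}\label{claim}
\liminf_{i\to\infty}\frac1{[\Gamma:\Gamma_i]}\sum_{q+n\ \mathrm{odd}}\log|H^q_\tor(X_i;\bE_\Z)|\ge(-1)^nt^{(2)}_{\bH^d}(\brho)\vol(X)>0.
\end{equation}

To describe the missing term, cut off every cusp of $X_i$ along the horospherical torus of a fixed small volume. This leaves a compact manifold $\bX_i\simeq X_i$ with boundary $Z_i$. Harmonic forms give the real vector space $H^q(Z_i;\bE)$ an inner product. Let $r$ denote restriction to $Z_i$, let $H^q_\free$ denote the image of integral cohomology in real cohomology, and write $\vol(L)$ for the covolume of a lattice $L$ in its real span. We set
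\[
I^q_i=H^q_\free(Z_i;\bE_\Z)\cap rH^q(X_i;\bE),\qquad
a^q_i=[I^q_i:rH^q_\free(X_i;\bE_\Z)],\qquad h_i=\vol(I^n_i).
\]
Thus $h_i$ is the height of the rational subspace $rH^n(X_i;\bE)$ of $H^n(Z_i;\bE)$. The corrected theorem reads as follows.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H4)}. Then
\begin{equation}\label{limit}
\lim_{i\to\infty}\frac1{[\Gamma:\Gamma_i]}\Big(\log h_i+\sum_q(-1)^{q+n+1}\log\frac{|H^q_\tor(X_i;\bE_\Z)|}{a^q_i}\Big)=2(-1)^nt^{(2)}_{\bH^d}(\brho)\vol(X),
\end{equation}
and
\begin{equation}\label{bound}
\liminf_{i\to\infty}\frac1{[\Gamma:\Gamma_i]}\Big(\frac12\log h_i+\sum_{q+n\ \mathrm{odd}}\log|H^q_\tor(X_i;\bE_\Z)|\Big)\ge(-1)^nt^{(2)}_{\bH^d}(\brho)\vol(X)>0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If moreover $\log h_i=o([\Gamma:\Gamma_i])$, then \eqref{claim} holds. If in addition $E_\Z\cong E_\Z^*$ and $\varrho\cong\varrho^*$, it also holds with $E_\Z$ and $\varrho$ in place of $\bE_\Z$ and $\brho$.
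\end{corollary}

In the self-dual case the sum is printed in \cite[(1.6)]{MR} as running over even $q$, which agrees with ours when $n$ is odd. Our second result shows that the term $\log h_i$ cannot be omitted.

\begin{theorem}\label{counter}
Let $\cO=\Z[\sqrt{-1}]$, $\Gamma=\SL(2,\cO)$ and $V_\Z=\Sym^4\cO^2$. There is a sequence of subgroups $\Gamma_i\subset\Gamma$ of finite index which satisfies \textup{(H1)--(H4)} and for which
\[
\lim_{i\to\infty}\frac{\log|H^2_\tor(X_i;\bE_\Z)|}{[\Gamma:\Gamma_i]}=0.
\]
Since $H^0_\tor=0$, this contradicts \eqref{claim}, as well as its self-dual version for the module $\bV_\Z$.
\end{theorem}

\begin{remark}
The step that fails is the use of the inequality \cite[(4.4)]{MR}. It bounds the index of $\partial H^{q-1}_\free(Z_i;\bE_\Z)$ in $H^q_\free(\bX_i,Z_i;\bE_\Z)$ by $|H^q_\tor(X_i;\bE_\Z)|$, and it does follow from the long exact sequence. For $q=n+1$, however, it is applied with $H^n_\free(Z_i;\bE_\Z)$ replaced by a sublattice of half the rank. The exact sequence gives no control of the additional index that results.
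\end{remark}

\begin{remark}
We do not prove that $h_i$ is subexponential for congruence subgroups. The corollaries of \cite{MR} about such groups are therefore neither established nor refuted here. For Bianchi groups, the corresponding difficulty was related to denominators of $L$-values by Raimbault \cite{Ra2} and by Pfaff and Raimbault \cite{PR}. The general principle that regulators can grow at the expense of torsion is discussed in \cite{BV,BD,BSV}. For trivial coefficients, where there is no spectral gap, Guo \cite{Guo} has recently found cofinal towers of cusped manifolds without torsion in homology.
\end{remark}

The argument of \cite{MR} rests on two substantial results about the regularized analytic torsion of $X_i$. Its asymptotics are obtained in \cite{MP2} from the Selberg trace formula, and it is compared with Reidemeister torsion in \cite{MR1} by a surgery calculus. The limit formula for Reidemeister torsion in \cite{PR} uses \cite{MP2} and the gluing formula of \cite{Pf}. Our proof of Theorem~\ref{main} needs none of these results, and no Eisenstein series. We apply the cocompact argument of \cite{BV} to the double of $\bX_i$. Cusp-uniformity gives this closed manifold bounded geometry, and one cut-off argument (Proposition~\ref{key}) yields both its spectral gap and its regulators. Truncations and doubles have been used before in this subject, see \cite{LS,CV,Ra1,Pf,MR1}. The simplification comes from cutting each cusp where it has bounded size, so that the metric never degenerates.

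For Theorem~\ref{counter}, we assemble a long chain of blocks along which parabolic cohomology classes extend almost uniquely, even with torsion coefficients. At one place in the chain we insert pieces that carry only finitely many such classes.

Section~\ref{prelim} collects the results that we quote and introduces the double. The covolumes are estimated in \S\ref{covol}, and Theorem~\ref{main} is proved in \S\ref{proof}. The inserted pieces are studied in \S\ref{eis}, and \S\ref{example} contains the proof of Theorem~\ref{counter}.

\section{Preliminaries}\label{prelim}

In \S\S\ref{prelim}--\ref{proof} we assume (H1)--(H4), and all constants are independent of $i$. Give $V$ an admissible inner product \cite{MM} and $V^*$ the dual one. The induced metric on $\bE$ gives $\bE_\Z$ covolume $1$, and the flat isomorphism $\bE_\Z\cong\bE_\Z^*$ is an isometry.

The condition on $\varrho$ implies that the Hodge Laplacian on square integrable $\bE$-valued forms is bounded below by a constant $\lambda_0>0$ depending only on $\varrho$. This holds on $\bH^d$ and on its smooth quotients of finite volume; see \cite[Lemma~4.1]{BV} and \cite[\S7, \S9]{MP1}. Hence the operator $\cK=d^*\Delta^{-1}$ on $X_i$ has norm at most $\lambda_0^{-1/2}$. It preserves smoothness, and
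\begin{equation}\label{homotopy}
\alpha=d\cK\alpha+\cK d\alpha\qquad\text{whenever }\alpha,d\alpha\in L^2.
\end{equation}

For each cusp of $X_i$, use an element of $G$ to choose upper half-space coordinates $(x,y)\in\R^{2n}\times(0,\infty)$ in which the cusp group is a lattice $\Lambda\subset\R^{2n}$ of a fixed covolume $v$. If $v$ is small in terms of $\Gamma$, the horoballs $y\ge1$ lie inside a fixed $\Gamma$-invariant family of disjoint horoballs. The regions $\Lambda\bsl\{y\ge1\}$ are then disjointly embedded in $X_i$. By (H2), the lattices $\Lambda$ lie in a compact set. We take $Z_i=\{y=3\}$.

Let $\mathfrak n=\R^{2n}$ be the Lie algebra of the translations. By van Est's theorem \cite{vE}, the cohomology of a cusp is computed by translation invariant forms and equals $H^*(\mathfrak n;\bV)$, whatever $\Lambda$ is. Consider an irreducible summand of $\bV$ with highest weight $k_1\ge\dots\ge k_n\ge|k_{n+1}|$. For $q<n$, Kostant's theorem \cite{Ko} says that dilations act on its $\mathfrak n$-cohomology in degree $q$ with weight $k_{q+1}-q$. Each class thus has a closed representative whose pointwise norm is proportional to $y^{q-k_{q+1}}$. This is square integrable on $y\ge1$, as the volume element is $y^{-2n-1}dx\,dy$.

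\begin{lemma}\label{vanish}
A class in $H^q(X_i;\bE)$ is zero if it has a closed square integrable representative on each cusp. Consequently $H^q(X_i;\bE)=0$ for $q<n$, and $r\colon H^q(X_i;\bE)\to H^q(Z_i;\bE)$ is onto for $q>n$.
\end{lemma}

\begin{proof}
Such a class has a closed square integrable representative on $X_i$, which is exact by \eqref{homotopy}. This applies to every class of degree $q<n$. For $q>n$, duality then gives $H^{q+1}(\bX_i,Z_i;\bE)\cong H^{2n-q}(X_i;\bE)^*=0$.
\end{proof}

Lefschetz duality and the universal coefficient theorem also give
\begin{equation}\label{duality}
|H^q_\tor(\bX_i,Z_i;\bE_\Z)|=|H^{d+1-q}_\tor(X_i;\bE_\Z)|.
\end{equation}

Let $M_i$ be the double of $\bX_i$, with reflection $\sigma$ and folding map $\varphi\colon M_i\to\bX_i$. We pull $\bE_\Z$ back by $\varphi$. Since $\varphi$ is a retraction,
\begin{equation}\label{split}
H^q(M_i;\bE_\Z)\cong\varphi^*H^q(\bX_i;\bE_\Z)\oplus H^q(\bX_i,Z_i;\bE_\Z).
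\end{equation}
Each cusp gives a neck $\Lambda\bsl\R^{2n}\times[1,5]$ in $M_i$, on which $\sigma(x,y)=(x,6-y)$. Fix a smooth function $u\colon[1,5]\to[1,3]$ with $u(y)=y$ for $y\le2$ and $u(6-y)=u(y)$. On the necks, use the metric $(dx^2+dy^2)/u(y)^2$, and give the fibre of $\bE$ at $(x,y)$ the original metric at $(x,u(y))$. Elsewhere keep the original metrics. The new metrics are smooth and $\sigma$-invariant, and on $\bX_i$ they are uniformly equivalent to the old ones. Their local models do not depend on $i$, and the injectivity radius is bounded below by (H2) and (H3). So the $M_i$ and their bundles have uniformly bounded geometry.

Let $\log T(M_i)=\frac12\sum_q(-1)^qq\,\zeta_q'(0)$ be the Ray--Singer torsion of the \emph{real} flat bundle $\bE$ over $M_i$. The Cheeger--M\"uller theorem for closed manifolds \cite{Ch,Mu}, in the form used in \cite[\S2]{BV}, states that
\begin{equation}\label{CM}
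\log T(M_i)=\sum_q(-1)^{q+1}\log\frac{|H^q_\tor(M_i;\bE_\Z)|}{\vol H^q_\free(M_i;\bE_\Z)},
\end{equation}
where a cohomology class is measured by the $L^2$-norm of its harmonic representative.

\section{Estimates of covolumes}\label{covol}

Call a form on $M_i$ even or odd according as $\sigma^*$ fixes it or changes its sign.

\begin{proposition}\label{key}
There is a constant $C$ such that every smooth closed even $\bE$-valued form $\alpha$ on $M_i$ satisfies
\[
C^{-1}\|r[\alpha]\|\le\|\alpha\|\le C\big(\|r[\alpha]\|+\|d^*\alpha\|\big).
\]
\end{proposition}

\begin{proof}
By symmetry we may take all norms on $\bX_i$. The components of $Z_i$ vary in a compact family with constant twisted Betti numbers, so the positive eigenvalues of their Laplacians are bounded away from $0$. In each component of the collar $\{1\le y\le3\}$, choose a level torus on which the norm of $\alpha$ is at most a constant times its norm on that component. Integrate $\alpha$ in $y$ from this torus, and apply the Hodge decomposition on the torus. We obtain on the collar
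\[
\alpha=\beta+d\xi,\qquad\|\beta\|+\|\xi\|\le C\|\alpha\|,
\]
where $\beta$ is the pull-back of the harmonic form on $Z_i$ representing $r[\alpha]$. Since $\|\beta\|$ is comparable to $\|r[\alpha]\|$, the first inequality follows.

Fix a cut-off function $\chi(y)$ equal to $0$ near $y=1$ and to $1$ near $y=3$. The form $\alpha'=\alpha-\chi\beta-d(\chi\xi)$ vanishes near $Z_i$, so it extends by zero from $\bX_i$ to $X_i$. We have $d\alpha'=-d\chi\wedge\beta$. By \eqref{homotopy}, $\alpha=\gamma+d\psi$ on $\bX_i$, where
\[
\gamma=\chi\beta-\cK(d\chi\wedge\beta),\qquad\psi=\chi\xi+\cK\alpha'.
\]
Here $\|\gamma\|\le C\|r[\alpha]\|$ and $\|\psi\|\le C\|\alpha\|$. The normal component of the even form $\alpha$ vanishes on $Z_i$, so integration by parts gives $\|\alpha\|^2=\langle\gamma,\alpha\rangle+\langle\psi,d^*\alpha\rangle$. This proves the second inequality.
\end{proof}

\begin{corollary}\label{gap}
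\textup{(a)} The positive eigenvalues of the Hodge Laplacians of $M_i$ are at least $C^{-2}$.

\textup{(b)} For $c\in H^q(\bX_i;\bE)$ we have $C^{-1}\|rc\|\le\|\varphi^*c\|\le C\|rc\|$. In particular $r$ is injective on $H^q(\bX_i;\bE)$, and $\dim H^q(M_i;\bE)=O(\kappa_i)$.
\end{corollary}

\begin{proof}
If an even eigenform has eigenvalue $\lambda>0$, then either it or its differential is a nonzero exact even eigenform $\alpha$. For this form $r[\alpha]=0$ and $\|d^*\alpha\|^2=\lambda\|\alpha\|^2$, whence $\lambda\ge C^{-2}$. The Hodge star, combined with the self-duality of $\bE$, commutes with the Laplacian and exchanges even and odd forms. This proves (a). For (b), apply the proposition to the harmonic representative of $\varphi^*c$, which is even. The bound on the dimension follows from \eqref{split} and duality.
\end{proof}

As in \cite[\S3]{MR}, the boundary tori are handled by comparing them with those of $X$.

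\begin{lemma}\label{tori}
For all $q$ we have $\log\vol H^q_\free(Z_i;\bE_\Z)=O(s_i)$.
\end{lemma}

\begin{proof}
A component $T$ of $Z_i$ is the quotient of a horosphere by $\Gamma_{P,i}$. Let $T_0$ be the quotient of the same horosphere by $\Gamma_P$, and let $k=[\Gamma_P:\Gamma_{P,i}]$. Pull-back from $T_0$ to $T$ is bijective on real cohomology by van Est's theorem, and it multiplies norms by $\sqrt k$. By transfer, the image of $H^q_\free(T_0;\bE_\Z)$ contains $kH^q_\free(T;\bE_\Z)$. The logarithms of the two covolumes therefore differ by $O(\log k)$.

The horosphere is at distance $O(1+\log k)$ from the one whose quotient by $\Gamma_P$ has volume $1$. Moving it there changes the logarithms of all norms by $O(1+\log k)$. After this, only finitely many tori with local systems occur, one for each cusp of $X$. Now sum over the components of $Z_i$.
\end{proof}

\begin{proposition}\label{reg}
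We have
\[
\sum_q(-1)^{q+n}\log\vol H^q_\free(M_i;\bE_\Z)=2\log h_i+2\sum_q(-1)^{q+n}\log a_i^q+O(s_i).
\]
\end{proposition}

\begin{proof}
Put $L^q=H^q_\free(M_i;\bE_\Z)$ and $L_+^q=\varphi^*H^q_\free(\bX_i;\bE_\Z)$. Poincar\'e duality identifies $L^{d-q}$ isometrically with the dual of $L^q$. The sublattices $L_+^q$ and $L_+^{d-q}$ annihilate each other, since $H^d(\bX_i;\R)=0$. By \eqref{split} they are direct summands, and their ranks add up to that of $L^q$. Hence $L_+^{d-q}$ is the dual of $L^q/L_+^q$, and $\vol L^q=\vol L_+^q/\vol L_+^{d-q}$. As $d$ is odd, the sum to be computed equals $2\sum_q(-1)^{q+n}\log\vol L_+^q$.

By Corollary~\ref{gap}(b),
\[
\log\vol L^q_+=\log a_i^q+\log\vol I_i^q+O(\kappa_i).
\]
By Lemma~\ref{vanish}, $I_i^q$ is zero for $q<n$ and equals $H^q_\free(Z_i;\bE_\Z)$ for $q>n$. So Lemma~\ref{tori} gives $\log\vol I_i^q=O(s_i)$ for $q\ne n$.
\end{proof}

\section{Proof of the main result}\label{proof}

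The next proposition is proved by the argument of \cite[\S4]{BV}. As in \cite{ABB}, it suffices that large balls around most points be hyperbolic.

\begin{proposition}\label{an}
We have $\displaystyle\lim_{i\to\infty}\log T(M_i)/[\Gamma:\Gamma_i]=4t^{(2)}_{\bH^d}(\brho)\vol(X)$.
\end{proposition}

\begin{proof}
Fix $R\ge1$ and let $i$ be so large that $\ell(\Gamma_i)>2R$. A nontrivial element of $\Gamma_i$ that moves a point by at most $2R$ is then a translation at some cusp. By (H2), the point has height $y\ge\varepsilon_R$ at that cusp, where $0<\varepsilon_R<e^{-R}$ is independent of $i$. Each region $\Lambda\bsl\{y\ge\varepsilon_R\}$ has volume $O_R(1)$. Thus, outside a subset of $M_i$ of volume $O_R(\kappa_i)$, the ball of radius $R$ about a point is isomorphic, together with its bundle, to a ball in $\bH^d$. Moreover $\vol(M_i)=2\vol(X_i)+O(\kappa_i)$, and $\kappa_i=o(\vol M_i)$ by (H4).

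Let $\theta_i(t,x)=\frac12\sum_q(-1)^qq\tr e^{-t\Delta_q}(x,x)$ for $x\in M_i$. Let $\theta_i(t)$ be its integral over $M_i$, and let $\theta(t)$ be the corresponding pointwise quantity on $\bH^d$. For $t_0\ge1$ put
\[
J(f)=\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^{t_0}t^{s-1}f(t)\,dt.
\]
With $b_i=\lim_{t\to\infty}\theta_i(t)$, the definitions of the two torsions read
\[
\log T(M_i)=J(\theta_i-b_i)+\int_{t_0}^\infty(\theta_i(t)-b_i)\frac{dt}t,\qquad
2t^{(2)}_{\bH^d}(\brho)=J(\theta)+\int_{t_0}^\infty\theta(t)\frac{dt}t.
\]
The factor $2$ appears because our traces are taken over $\R$.

We use two standard properties of heat kernels in bounded geometry, valid for $t\le t_0$; see \cite{CGT} and \cite[\S2]{LS}. First, the small time expansion on the diagonal has uniformly bounded coefficients and remainders, so $J(\theta_i(\cdot,x))$ is bounded uniformly in $i$ and $x$. Second, if the ball of radius $R$ about $x$ is hyperbolic as above, then $|\theta_i(t,x)-\theta(t)|\le Ce^{-R^2/(Ct)}$. Letting $i$ and then $R$ tend to infinity, we get $J(\theta_i)/\vol(M_i)\to J(\theta)$.

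By Corollary~\ref{gap} we have $b_i=O(\kappa_i)$. The same corollary and the bound on the heat kernels at $t=1$ give $|\theta_i(t)-b_i|\le Ce^{-t/C}\vol(M_i)$ for $t\ge1$. The function $\theta$ also decays exponentially. Letting $t_0\to\infty$, we conclude that $\log T(M_i)/\vol(M_i)\to2t^{(2)}_{\bH^d}(\brho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $d+1$ is even, \eqref{split} and \eqref{duality} give
\[
\sum_q(-1)^q\log|H^q_\tor(M_i;\bE_\Z)|=2\sum_q(-1)^q\log|H^q_\tor(X_i;\bE_\Z)|.
\]
Insert this and Proposition~\ref{reg} into \eqref{CM}. Then \eqref{limit} follows from Proposition~\ref{an} and (H4).

For \eqref{bound} we use the exact sequence of the pair, as in \cite{MR}. The group $I_i^q/rH^q_\free(X_i;\bE_\Z)$ is a quotient of the torsion subgroup of $H^q(Z_i;\bE_\Z)/rH^q(X_i;\bE_\Z)$, and the latter group embeds in $H^{q+1}(\bX_i,Z_i;\bE_\Z)$. By \eqref{duality},
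\[
1\le a_i^q\le|H^{d-q}_\tor(X_i;\bE_\Z)|.
\]
If $q+n$ is even, then $(d-q)+n$ is odd. Discarding the terms with a negative sign, we find that the expression in parentheses in \eqref{limit} is at most
\[
\log h_i+2\sum_{q+n\ \mathrm{odd}}\log|H^q_\tor(X_i;\bE_\Z)|.\qedhere
\]
\end{proof}

Corollary~\ref{cor} is immediate. In the self-dual case, replacing $\bE_\Z$ and $\brho$ by $E_\Z$ and $\varrho$ halves both sides of \eqref{claim}.

\section{Eisenstein series in dimension 3}\label{eis}

For the rest of the paper $\ii=\sqrt{-1}$, $\cO=\Z[\ii]$, $\Gamma=\SL(2,\cO)$ and $V=\Sym^4\C^2$. We denote local systems by their fibres. Wedge products are taken with respect to the invariant bilinear form $\langle x^4,w^4\rangle=\det(x,w)^4$ on $V$. Let $e_1,e_2$ be the standard basis of $\C^2$. At the point $(z,y)$ of upper half-space, the metric on $V$ is induced by
\begin{equation}\label{norm}
|x|^2_{(z,y)}=y^{-1}|x_1-zx_2|^2+y|x_2|^2,\qquad x\in\C^2.
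\end{equation}
The $V$-valued form $\omega=(ze_1+e_2)^4dz$ is closed and invariant under the stabilizer of $e_1$.

Fix a prime $p\equiv1\pmod4$ and a prime ideal $\fp$ of $\cO$ above it. For $\gamma$ in the principal congruence subgroup $\Gamma(\fp)$ we have $\tr\gamma-2=-\det(\gamma-1)\in\fp^2$. Hence
\begin{equation}\label{trace}
\gamma\in\Gamma(\fp)\quad\Longrightarrow\quad\gamma\text{ is unipotent or }|\tr\gamma|\ge p-2>2.
\end{equation}
In particular, all subgroups of finite index in $\Gamma(\fp)$ satisfy (H1). The following fact is known \cite{MFP}; we include its short proof.

\begin{lemma}\label{curve}
Let $\Gamma'\subset\Gamma(\fp)$ have finite index. A class in $H^1(\Gamma'\bsl\bH^3;V)$ is zero if it vanishes on some essential closed curve in each cusp.
\end{lemma}

\begin{proof}
On a cusp torus $H^0$ and $H^2$ have complex dimension $1$, so $H^1$ has dimension $2$. The classes of $e_1^4d\bar z$ and $\omega$ form a basis, because their cup product is nonzero. Taking the coefficient of $e_2^4$ is a translation invariant functional on $V$, and it sends $a\,e_1^4d\bar z+b\,\omega$ to $b\,dz$. So a class which vanishes on an essential curve has $b=0$. The form $e_1^4d\bar z$ has norm proportional to $y^{-1}$, and the first assertion of Lemma~\ref{vanish}, which uses only \eqref{homotopy}, applies.
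\end{proof}

Let $\bH^2\subset\bH^3$ be the vertical plane over $\R$, and put
\[
Y=\Gamma(2p)\bsl\bH^3,\qquad\Pi=\Gamma(2p)\cap\SL(2,\Z),\qquad\Sigma=\Pi\bsl\bH^2.
\]
The modular curve $\Sigma$ is embedded in $Y$. Indeed, suppose that $g\in\Gamma(2p)$ and that $g\bH^2$ meets $\bH^2$. The product of the reflections in these planes is $g\bar g^{-1}\in\Gamma(2p)$. It has a fixed point, so it is trivial and $g\in\Pi$.

Distinct cusps of $\Sigma$ lie in distinct cusps of $Y$: if two primitive vectors of $\Z^2$ are congruent modulo $2p$ up to a unit of $\cO$, then this unit is $\pm1$. Let $W$ be the result of cutting $Y$ along $\Sigma$. Each cusp of $Y$ which meets $\Sigma$ is cut into a single annulus of circumference $2p$ and width $2p$. This annulus joins the two copies of one cusp of $\Sigma$. In particular $W$ is connected.

For a hyperbolic manifold $U$, possibly with geodesic boundary, let $\Hp(U;\,\cdot\,)$ be the group of classes in $H^1(U;\,\cdot\,)$ that vanish on all cusp cross-sections, annuli as well as tori. Our goal in this section is the following.

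\begin{proposition}\label{rigid}
We have $\Hp(W;V)=0$.
\end{proposition}

It will follow from the fact that Eisenstein series on $Y$ detect all cusp forms on $\Sigma$.

\begin{lemma}\label{detect}
Let $\beta$ be a closed $V$-valued $1$-form on $\Sigma$ with compact support. If $\int_\Sigma\beta\wedge\cE=0$ for every closed $V$-valued $1$-form $\cE$ on $Y$, then $[\beta]=0$ in $H^1(\Sigma;V)$.
\end{lemma}

\begin{proof}
\emph{Step 1: cusp forms.} Put $Q(x)=\operatorname{Im}(x_1\bar x_2)$ for $x\in\C^2$, so that $Q(Dx)=\det(D)Q(x)$ for real matrices $D$. Let $\mathcal S$ be the space of $\Pi$-invariant holomorphic functions $f$ on $\{Q\ne0\}$ which are homogeneous of degree $-6$ and satisfy $\|f\|:=\sup|Q|^3|f|<\infty$. Such a function amounts to a pair of cusp forms of weight $6$, one on each half-plane. With $\tau$ the usual coordinate on $\bH^2$, put
\[
\eta_f=\sum_{w\in\{\tau,\bar\tau\}}f(w,1)(we_1+e_2)^4\,dw.
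\]
The sum runs over the two endpoints of the geodesic normal to $\bH^2$ at $\tau$, and in this form the definition is covariant under $\SL(2,\C)$. The pointwise norm of $\eta_f$ is $O(\|f\|)$. By the Eichler--Shimura isomorphism \cite[Chapter~8]{Sh}, $\beta=\eta_f+d\psi$ for some $f\in\mathcal S$ and some section $\psi$. In a cusp placed at $\infty$, the section $\psi$ is a multiple of $e_1^4$ plus an exponentially decaying term. So $\psi$ is bounded. We must show that $f=0$.

\emph{Step 2: Eisenstein series.} For $x=ge_1$ with $g\in\SL(2,\C)$, put $\omega_x=g_*\omega$. This form depends only on $x$ and is homogeneous of degree $-6$ in $x$. Its pointwise norm is a constant times $|x|^{-6}_{(z,y)}$, as one checks for $x=e_1$. For $a\in\cO^2$ with $Q(a)=\pm1$, set
\[
\cE_a=\sum_{x\in a+2p\cO^2}\omega_x.
\]
Since $\cO^2$ has rank $4<6$, the series converges with all derivatives on compact sets. It defines a closed form on $Y$.

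All its terms have $Q(x)\ne0$, because $Q(x)\equiv\pm1\pmod{2p}$. On $\bH^2$, the sum of $|x|^{-6}_{(z,y)}$ over all $x\in\cO^2$ with $Q(x)\ne0$ is $\SL(2,\Z)$-invariant. It is also bounded: each such $x$ has $x_2\ne0$, and for $y\ge\frac12$ the sum over $x_1$ is $O(y^{-1}|x_2|^{-4})$ by \eqref{norm}. Thus $\int_\Sigma d\psi\wedge\cE_a=0$ by Stokes' theorem, and we may unfold to get
\begin{equation}\label{unfold}
0=\int_\Sigma\eta_f\wedge\cE_a=\sum_{x\in\Pi\bsl(a+2p\cO^2)}\int_{\bH^2}\eta_f\wedge\omega_x.
\end{equation}

\emph{Step 3: a reproducing formula.} We claim that there are constants $c_\pm\ne0$ with
\begin{equation}\label{repro}
\int_{\bH^2}\eta_f\wedge\omega_x=c_\pm f(x)\qquad\text{if }\pm Q(x)>0.
\end{equation}
The invariance of $f$ under $\Pi$ plays no role here. By homogeneity and $\SL(2,\R)$-equivariance, it is enough to treat one $x$ of each sign. After rescaling $x$ and changing coordinates by an element of $\SL(2,\C)$, we may assume that $x=e_1$ and that the plane is the unit hemisphere. The point whose normal geodesic has endpoints $\zeta$ and $1/\bar\zeta$, where $|\zeta|<1$, lies over $z=2\zeta/(1+|\zeta|^2)$. Substituting, we find
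\begin{align*}
\eta_f\wedge\omega&=\sum_{w\in\{\zeta,1/\bar\zeta\}}f(w,1)(w-z)^4\,dw\wedge dz\\
&=\big(f(1,\bar\zeta)-\zeta^6f(\zeta,1)\big)\frac{2(1-|\zeta|^2)^4}{(1+|\zeta|^2)^6}\,d\zeta\wedge d\bar\zeta.
\end{align*}
The first factor has mean $f(e_1)$ on every circle about $0$. This proves \eqref{repro}.

\emph{Step 4: conclusion.} Define $\tilde f\in\mathcal S$ by $\tilde f=c_\pm f$ on $\{\pm Q>0\}$, and put $F(x)=\sum_D\tilde f(Dx)$. Here $D$ runs over the integer matrices congruent to $1$ modulo $2p$, taken modulo left multiplication by $\Pi$. Two such matrices in the same $\SL(2,\Z)$-orbit lie in the same $\Pi$-orbit. The congruence also determines the sign of $\det D$ from $m=|\det D|$. So at most $\sigma_1(m)=\sum_{k\mid m}k$ terms have a given $m$. It follows that $F\in\mathcal S$ and
\begin{equation}\label{hecke}
\|F-\tilde f\|\le\sum_{m\ge2}\frac{\sigma_1(m)}{m^3}\,\|\tilde f\|=\big(\zeta(2)\zeta(3)-1\big)\|\tilde f\|\le0.98\,\|\tilde f\|.
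\end{equation}

If $Q(a)=\pm1$, the real and imaginary parts of $a$ form a basis of $\Z^2$. Each $x\in a+2p\cO^2$ is then $Da$ for a unique integer matrix $D\equiv1\pmod{2p}$. Hence \eqref{unfold} and \eqref{repro} say that $F(a)=0$. In particular, the weight $6$ cusp form $F(\tau,1)$ on the upper half-plane vanishes on $\SL(2,\Z)\ii$. This orbit is the zero set of the classical Eisenstein series $E_6$, whose zeros are simple and which does not vanish at the cusps. So $F/E_6$ is a holomorphic function on the compactification of $\Sigma$ that vanishes at the cusps, and therefore it is zero. The same holds on the lower half-plane. Thus $F=0$, and \eqref{hecke} gives $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Represent a class in $\Hp(W;V)$ by a closed form $\alpha$ vanishing far out in the cusps. Let $\alpha_\pm$ be its restrictions to the two copies of $\Sigma$. By Stokes' theorem, $\beta=\alpha_+-\alpha_-$ satisfies the hypothesis of Lemma~\ref{detect}, so $[\alpha_+]=[\alpha_-]$. By the Mayer--Vietoris sequence, $[\alpha]$ comes from a class on $Y$. That class vanishes on an essential curve in each cusp, so it is zero by Lemma~\ref{curve}.
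\end{proof}

\section{Subexponential growth of torsion for a sequence of covers}\label{example}

We start from the octahedral block that Agol \cite{Ag} associates with a move between pants decompositions. Let $O$ be the regular ideal octahedron with vertices $0$, $1$, $1+\ii$, $\ii$, $(1+\ii)/2$ and $\infty$. Its dihedral angles are right angles. Colour its faces alternately black and white, with $(0,1,\infty)$ black, and let $B$ be the double of $O$ along the white faces. The boundary of $B$ consists of four totally geodesic thrice-punctured spheres. Any two of them are joined by exactly one cusp, whose cross-section is an annulus of circumference $2$ and width $1$. In topological statements the cusps are understood to be truncated.

\begin{lemma}\label{block}
\textup{(a)} The block $B$ deformation retracts onto the union of any two of its boundary spheres and the annulus joining them.

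\textup{(b)} Let $N$ be a connected oriented manifold obtained from finitely many copies of $B$ by gluing the boundary spheres isometrically in pairs. Then $N$ covers $\Gamma\bsl\bH^3$. Each of the spheres is the quotient of a plane $g\bH^2$, with $g\in\Gamma$, by the $g$-conjugate of the level $2$ subgroup of $\PSL(2,\Z)$.
\end{lemma}

\begin{proof}
The reflections $b_1,\dots,b_4$ in the white faces generate a free product of four groups of order $2$, and $\pi_1B$ consists of the words of even length. A boundary sphere corresponds to the even words omitting one $b_j$. Up to renumbering, the union in (a) is a four-holed sphere whose fundamental group has free generators mapping to $b_1b_3$, $b_2b_3$ and $b_4b_3$. These form a free basis of $\pi_1B$. Both spaces are aspherical, so (a) follows.

The sphere containing $(0,1,\infty)$ has its group generated by $z\mapsto z+2$ and $z\mapsto z/(2z+1)$, which is the level $2$ subgroup. The elements $z\mapsto1/(1-z)$ and $z\mapsto1+\ii-z$ of $\PSL(2,\cO)$ preserve $O$, and the group they generate permutes the black faces transitively. This describes the other three spheres, and by (a) it shows that $\pi_1B\subset\PSL(2,\cO)$. All isometries of the level $2$ modular curve come from $\PGL(2,\Z)\subset\PSL(2,\cO)$. Hence the holonomy of $N$ lies in $\PSL(2,\cO)$. The cusp stabilizers of this group preserve horospheres, so $N$ is complete.
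\end{proof}

Call two boundary spheres $S_+,S_-$ of $B$ incoming, and the other two $S'_+,S'_-$ outgoing. Label the punctures of $S_\pm$ by $1,2,3$ according as they are joined to $S'_\pm$, $S'_\mp$, $S_\mp$. Label those of $S'_\pm$ by $1,2,3$ according as they are joined to $S'_\mp$, $S_\pm$, $S_\mp$. Thus an annulus from an incoming to an outgoing sphere raises the label by one.

For $L\ge5$, take copies $B_k$ of $B$ indexed by $k\in\Z/L\Z$. Glue $S'_\pm\subset B_k$ to $S_\pm\subset B_{k+1}$ by the orientation reversing isometry that respects the labels. Call the result $N_L$. Each cusp torus of $N_L$ is made of six annuli. It begins with the annulus joining the outgoing spheres of some $B_k$, continues with two annuli in each of $B_{k+1}$ and $B_{k+2}$, and is closed by the annulus joining the incoming spheres of $B_{k+3}$.

Let $\tN_L\to N_L$ be the regular cover defined by reduction of the holonomy modulo $\fp$. The level $2$ subgroup of $\PSL(2,\Z)$ maps onto $\PSL(2,\cO/\fp)=\PSL(2,\mathbb F_p)$ with kernel $\Pi$. Therefore each $B_k$ has connected preimage $\tB_k$, and the preimage of each sphere is a surface $g\Pi g^{-1}\bsl g\bH^2$, which we call a \emph{wall}. The image of a cusp group in $\PSL(2,\mathbb F_p)$ has order $p$ and is already generated by the core curve of the annuli. So each cusp of $\tN_L$ again consists of six annuli arranged as above, now of circumference $2p$ and width $1$.

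A wall $g\Pi g^{-1}\bsl g\bH^2$ is also embedded in $Y$, as $g\Sigma$, and cutting $Y$ along it yields a copy of $W$. The two embeddings induce the same map to $\Gamma(\fp)\bsl\bH^3$. Hence we obtain another cover of $\Gamma(\fp)\bsl\bH^3$ if we cut $\tN_L$ along the wall and insert this copy of $W$. Do this at each of the eight walls that bound $\tB_1$, $\tB_2$ and $\tB_3$. The result is a connected manifold
\[
X_{p,L}=\Gamma_{p,L}\bsl\bH^3,\qquad\Gamma_{p,L}\subset\Gamma(\fp).
\]
Let $\kappa$ be its number of cusps.

\begin{lemma}\label{hyp}
For any choice of $L=L(p)\ge5$, the groups $\Gamma_{p,L}$ satisfy \textup{(H1)--(H4)} as $p\to\infty$. Moreover $\kappa\le[\Gamma:\Gamma_{p,L}]/p$.
\end{lemma}

\begin{proof}
Conditions (H1) and (H3) follow from \eqref{trace}. Move a cusp to $\infty$ by an element of $\Gamma$. Its lattice $\Lambda\subset\fp$ contains $2p$ and is of one of three kinds.
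\begin{itemize}
\item For a torus inside a copy of $W$, we have $\Lambda=2p\cO$.
\item For a cusp of $\tN_L$ not affected by the insertions, $\Lambda$ has covolume $12p$. Its nonzero vectors have length at least $\sqrt p$.
\item For a cusp of $\tN_L$ into which $j$ annuli were inserted, $1\le j\le6$, the lattice is generated by $2p$ and a vector with imaginary part $6+2pj$.
\end{itemize}
In all cases the covolume is at most $12$ times the squared length of a shortest vector. This gives (H2) by Mahler's criterion. Finally, the indices $[\cO:\Lambda]$ are at least $p$, and their sum over the cusps is at most $[\Gamma:\Gamma_{p,L}]$. This bounds $\kappa$. It also shows that the number in (H4) is at most $[\Gamma:\Gamma_{p,L}](1+\log p)/p$.
\end{proof}

\begin{proposition}\label{small}
There are an absolute constant $C$ and a constant $C_p$ independent of $L$ such that
\[
\log|H^2_\tor(X_{p,L};\bV_\Z)|\le C_p+C\kappa\log p.
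\]
\end{proposition}

\begin{proof}
We use coefficients in the compact torus $A=\bV/\bV_\Z$; note that $\bV\cong V\oplus V$. Let $c$ be the translation by $2p$, and let $\nu$ be the number of components of the group $A^c$ of its fixed points. Then $\nu$ is the order of the torsion subgroup of $\bV_\Z/(c-1)\bV_\Z$. It divides a nonzero minor of $c-1$, whose entries are $O(p^4)$, so $\log\nu=O(\log p)$. The identity component $A^0$ of $A^c$ is the image of $\bV^c$, which is fixed by all translations. For every cusp lattice $\Lambda$ we thus have $A^0\subset A^\Lambda\subset A^c$, and
\begin{equation}\label{nu}
[A^c:A^\Lambda]\le\nu,\qquad[A^\Lambda:A^0]\le\nu.
\end{equation}

Cut $X_{p,L}$ along the two outgoing walls of $\tB_L$ and call the result $U_L$. For $3\le k\le L$, let $U_k\subset U_L$ be the union of $\tB_1,\dots,\tB_k$ and the eight copies of $W$.

\emph{Step 1: the group $\Hp(U_3;A)$ is finite.} It is a compact Lie group with Lie algebra $\Hp(U_3;\bV)$, so it suffices to show that $\Hp(U_3;V)=0$. A class in this space vanishes on each copy of $W$ by Proposition~\ref{rigid}. Its restriction to $\tB_k$, for $k=1,2,3$, therefore vanishes on the four boundary walls. So this restriction extends to a class on $\tN_L$ that vanishes on all the other blocks. Every cusp of $\tN_L$ meets one of the other blocks in an annulus, so the extension is zero by Lemma~\ref{curve}. Our class thus vanishes on all the pieces of $U_3$. Since $H^0(\Sigma;V)=0$, it is zero by the Mayer--Vietoris sequence. Note that $U_3$ does not depend on $L$.

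\emph{Step 2: adding a block.} Let $4\le k\le L$. By Lemma~\ref{block}(a), $U_k$ deformation retracts onto the union of $U_{k-1}$ and the annuli joining the incoming walls of $\tB_k$. Each of these annuli closes a cusp torus $T$ that begins in $\tB_{k-3}$. Since $k-3\ge1$, the rest of $T$ lies in $U_{k-1}$. So $T\cap U_{k-1}$ is a single annulus, with fundamental group $\langle c\rangle$.

A class in the kernel of $\Hp(U_k;A)\to\Hp(U_{k-1};A)$ vanishes on $U_{k-1}$ and on these tori. By the Mayer--Vietoris sequence, the kernel has order at most
\[
\prod_T\big[H^0(T\cap U_{k-1};A):H^0(T;A)\big].
\]
Each factor is at most $\nu$ by \eqref{nu}, and each cusp occurs for at most one $k$. Hence
\[
|\Hp(U_L;A)|\le\nu^\kappa|\Hp(U_3;A)|.
\]

\emph{Step 3: closing the chain.} The kernel of $H^1(X_{p,L};A)\to H^1(U_L;A)$ is a quotient of $H^0(\Sigma;A)^2$. This group is finite, because $H^0(\Sigma;\bV)=0$. Therefore
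\[
\log|\Hp(X_{p,L};A)|\le C_p+\kappa\log\nu.
\]

\emph{Step 4: integral cohomology.} Let $Z$ be the boundary of $\bX_{p,L}$. The coefficient sequence $0\to\bV_\Z\to\bV\to A\to0$ identifies $H^2_\tor(\bX_{p,L},Z;\bV_\Z)$ with the group of components of $H^1(\bX_{p,L},Z;A)$. In the exact sequence
\[
H^0(Z;A)\longrightarrow H^1(\bX_{p,L},Z;A)\longrightarrow\Hp(X_{p,L};A)\longrightarrow0,
\]
the first group has at most $\nu^\kappa$ components by \eqref{nu}. Together with \eqref{duality}, this gives $\log|H^2_\tor(X_{p,L};\bV_\Z)|\le C_p+2\kappa\log\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $p$ run through the primes congruent to $1$ modulo $4$. For each $p$, choose $L$ so large that $[\Gamma:\Gamma_{p,L}]\ge pC_p$. By Lemma~\ref{hyp} the resulting sequence satisfies (H1)--(H4), and by Proposition~\ref{small}
\[
\frac{\log|H^2_\tor(X_{p,L};\bV_\Z)|}{[\Gamma:\Gamma_{p,L}]}\le\frac{1+C\log p}{p}\longrightarrow0.\qedhere
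\]
\end{proof}

\end{document}
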